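\documentclass[aps,prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\sH}{{\circ}}
\newcommand{\sB}{{\bullet}}
\newcommand{\sR}{{\triangleright}}
\newcommand{\sL}{{\triangleleft}}
\newcommand{\sI}{{\star}}
\newcommand{\mR}{{\rightarrow}}
\newcommand{\mL}{{\leftarrow}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Exact Gaussian $\beta$ Ensemble Level Statistics in a Disordered Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the level statistics of the Gaussian $\beta$ ensemble occur, for every $0<\beta<\infty$, in a spin chain with translationally invariant three-site interactions and independent, identically distributed random fields. The chain describes an impurity coupled to a kinetically constrained gas. In the dilute thermodynamic limit, the level spacing distribution, the spacing ratios of every order, and the number variance all converge to those of the ensemble. No fit is involved: $\beta$ equals twice the localization length times the entropy gained per step of the impurity, and the disorder strength tunes it over its whole range. The same statistics occur in a Floquet version with arbitrary disorder acting on all particles. We also obtain the distribution of the ratio of consecutive level spacings in closed form to first order in $\beta$.
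\end{abstract}

\maketitle

Level statistics are a standard diagnostic of quantum chaos \cite{Mehta04,Bohigas84} and of many-body localization (MBL) \cite{Oganesyan07}. As the disorder in an interacting spin chain grows, Wigner-Dyson statistics give way to Poissonian statistics. What is known about the statistics in between comes almost entirely from the diagonalization of short chains and from heuristic Brownian motion arguments \cite{Serbyn16,Monthus16}.

Buijsman, Cheianov, and Gritsev \cite{Buijsman19} proposed the Gaussian $\beta$ ensemble \cite{Dumitriu02} as a description of this crossover. With $\beta$ fitted, they found close agreement with the random-field XXZ chain of up to $16$ sites, over ranges of a few level spacings. Later numerical studies found that the ensemble is too rigid on longer ranges, and introduced other phenomenological models \cite{Sierant20,Rao21}. It has thus remained unclear whether a continuously varying Dyson index is more than a convenient fit for any local many-body Hamiltonian. The exact realizations known to us are single-particle models with an imposed spatial profile, such as disorder that decays as the inverse square root of the position \cite{Killip09,Kritchevski12,Nakano14} or a linear potential \cite{Ramirez11}. For local many-body Hamiltonians, recent work has established a random-matrix ramp in the spectral form factor \cite{Ippoliti26} and has reported Wigner-Dyson correlations in special sectors of an integrable chain \cite{Pozsgay26}.

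In this work, we construct a local spin chain with homogeneous disorder whose many-body level statistics converge to those of the Gaussian $\beta$ ensemble. The agreement is exact, extends over any fixed number of level spacings, and comes with a formula for $\beta$. No spatial profile is imposed. Its role is taken over by the exponential growth of the number of many-body states with the available volume. The chain is designed for this purpose, and we make no claim about the XXZ chain. For the ensemble itself, we derive the ratio distribution near the Poissonian limit, which Ref.~\cite{Buijsman19} obtained numerically.

\textit{Gaussian $\beta$ ensemble}.---
The ensemble has the joint eigenvalue density
\begin{equation}
P(e_1,\ldots,e_n)\propto\prod_{i<j}|e_i-e_j|^\beta\prod_i e^{-\beta e_i^2/2}.
\end{equation}
For $n\to\infty$, the unfolded bulk eigenvalues converge to a stationary simple point process of unit density, called Sine$_\beta$ \cite{Valko09}. The circular $\beta$ ensemble has the same limit \cite{Killip09,Nakano14}. This process is what we mean by the level statistics of the ensemble.

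We will recognize these statistics from a phase recursion. Let $\phi_{-1}=0$ and, for $j=0,\ldots,M$,
\begin{equation}
\phi_j=\phi_{j-1}-2\Imag\ln\left(1-\gamma_je^{i\phi_{j-1}}\right)+\omega_j+2\pi p_jx .
\label{eq:rec}
\end{equation}
Here $\gamma_0=0$, $-1<\gamma_j<1$, and $p_j>0$. The $\omega_j$ are uniform on $[0,2\pi)$ and independent of each other and of all $\gamma_j$ and $p_j$. The levels are the solutions $x$ of $\phi_M(x)\in2\pi\mathbb{Z}$. The unfolded circular $\beta$ ensemble of dimension $M+1$ is obtained for $p_j=1/(M+1)$ and independent $\gamma_j^2$ with the beta distribution of parameters $1$ and $\beta j/2$ \cite{Killip04,Killip08}.

We call the last term of Eq.~\eqref{eq:rec} the drift. Consider two solutions with the same $\gamma_j$ and $\omega_j$, and with arbitrary drifts that do not depend on the $\omega_j$ and differ by $d_j\ge0$. Their difference $\alpha_j$ obeys
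\begin{equation}
\alpha_j-\alpha_{j-1}=d_j+2\Imag\sum_{l\ge1}\frac{(\gamma_jz_j)^l}{l}\left(e^{il\alpha_{j-1}}-1\right),
\label{eq:alpha}
\end{equation}
where $z_j=e^{i\phi_{j-1}}$ refers to the lower solution. Because of $\omega_{j-1}$, the variable $z_j$ is uniform on the unit circle and independent of $\alpha_0,\ldots,\alpha_{j-1}$. The last term is therefore a martingale increment, and its modulus is below $2\pi$. Moreover, each step of Eq.~\eqref{eq:rec} is increasing in $\phi_{j-1}$ and commutes with shifts by $2\pi$. Hence $\alpha_j$ never drops below a multiple of $2\pi$ that it has reached. With $A=\sum_jd_j$, the averages over the $\omega_j$ satisfy
\begin{equation}
\langle|\alpha_M|\rangle=A,\qquad\langle|\alpha_M-A|^q\rangle\le C_q(1+A)^{q/2}
\label{eq:mom}
\end{equation}
for all $q\ge2$, where $C_q$ depends only on $q$.

The first relation follows from $\alpha_M\ge0$. For the second we use an argument of Ref.~\cite{Najnudel19}. Take a stretch of the recursion over which the $d_j$ sum to at most $1$. Raising the initial value of $\alpha$ to the next multiple of $2\pi$ can only increase its later values. Doob's inequality then shows that $\alpha$ gains more than $4\pi$ with probability at most $1/2\pi$. As the steps are bounded, repeating this estimate gives an exponential tail for the gain, while the loss is at most $2\pi$. We divide the recursion into at most $A+1$ such stretches, splitting the drift of a step where needed. Burkholder's inequality for the sum of their centered increments gives Eq.~\eqref{eq:mom}.

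The following criterion adapts the method of Killip and Stoiciu \cite{Killip09} to unequal $p_j$. We write $t_j=p_0+\dots+p_j$.

\textit{Lemma. Consider a sequence of recursions \eqref{eq:rec} for which, in probability, $\max_jp_j\to0$, $t_M\to1$, and}
\begin{equation}
\max_{t_j>u}|\gamma_j|\to0,\qquad\sum_{t_j>u}\gamma_j^2\to\frac{2}{\beta}\ln\frac1u
\label{eq:cond}
\end{equation}
\textit{for every $0<u<1$. Then the numbers of levels in any finite collection of bounded intervals converge jointly in distribution to those of} Sine$_\beta$.

To prove this, we condition on the $\gamma_j$ and $p_j$ and put $\alpha_j(x)=\phi_j(x)-\phi_j(0)$. By Eq.~\eqref{eq:mom}, removing the drift from the steps with $t_j\le u$ changes $\alpha_M(x)$ by at most $2\pi|x|u$ in the mean. After this removal, $\alpha$ vanishes up to $t=u$, and its later increments are uniformly small. By Eq.~\eqref{eq:alpha}, the increments of $\alpha=\alpha(x)$ and $\alpha'=\alpha(x')$ have the conditional means $2\pi xp_j$ and $2\pi x'p_j$, and the conditional covariance
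\begin{equation}
2\gamma_j^2\Real\left[(e^{i\alpha}-1)(e^{-i\alpha'}-1)\right]+O(\gamma_j^4).
\end{equation}
The diffusion approximation for Markov chains \cite{Ethier86} and Eq.~\eqref{eq:cond} give joint convergence, for finitely many $x$, to the solution of
\begin{equation}
d\alpha=2\pi x\,dt+\frac{2}{\sqrt{\beta t}}\Imag\left[(e^{i\alpha}-1)(dB_1+i\,dB_2)\right]
\label{eq:sde}
\end{equation}
on $u\le t\le1$ that starts from zero. Here $B_1$ and $B_2$ are independent Brownian motions. The coefficients are bounded and Lipschitz, so the solution is unique. Letting $u\to0$ shows that the $\alpha_M(x)$ have a joint limit law that depends only on $\beta$. The level counts are determined by the $\alpha_M(x)$ and by $\phi_M(0)$ modulo $2\pi$, which is uniform and independent of them. Thus the counts also have a limit law that depends only on $\beta$. The circular $\beta$ ensemble satisfies the hypotheses, since $\langle\gamma_j^2\rangle=2/(\beta j+2)$ and $\langle\gamma_j^4\rangle=O(j^{-2})$. This identifies the limit and proves the lemma.

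\textit{Spacing ratios at small $\beta$}.---
Let $r\in[0,1]$ be the smaller of two consecutive level spacings divided by the larger. The surmise of Ref.~\cite{Atas13} for its distribution does not reduce to the Poissonian result at $\beta=0$. We show that, for Sine$_\beta$,
\begin{equation}
P(r)=\frac{2}{(1+r)^2}\left[1+\beta\left(1+\frac{1-r}{1+r}\ln r\right)\right]+o(\beta),
\label{eq:Pr}
\end{equation}
with the error measured in $L^1[0,1]$. Integration gives
\begin{equation}
\langle r\rangle=2\ln2-1+\left(\frac{\pi^2}{6}-2\ln2\right)\beta+o(\beta).
\label{eq:rav}
\end{equation}
The slope is $0.2586\ldots$. At $\beta=0.01$ and $0.05$, Eq.~\eqref{eq:rav} gives $0.3889$ and $0.3992$. The values tabulated in Ref.~\cite{Buijsman19} are $0.389$ and $0.398$.

Select a level. Let $S$ be the distance between its two neighbors, and let the spacings below and above it be $w_-S$ and $w_+S$, with $w_-=w$ and $w_+=1-w$. Let $y+\delta_\pm(y)$ be the number of further levels within a distance $y$ beyond the upper or lower neighbor. The Sine$_\beta$ process satisfies the equilibrium equations of the log-gas \cite{Dereudre21}. That is, given all other levels $e_k$, the position $e$ of the selected level has a density proportional to $\prod_k|e-e_k|^\beta$, where the normalized product is defined with a symmetric cutoff. We write this weight as $e^{\beta V(w)}$ with $V(1/2)=0$. Integrating by parts,
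\begin{align}
V(w)=\sum_\pm\bigg[&(1-Sw_\pm)\ln(2w_\pm)\nonumber\\
&+\int_0^\infty\frac{(w_\pm-\frac12)\,S\,\delta_\pm(y)\,dy}{(y+w_\pm S)(y+S/2)}\bigg].
\label{eq:V}
\end{align}

To bound $V$, let $\mathcal N(y)$ be the signed number of levels between a reference point and the point at displacement $y$, and put
\begin{equation}
Z=1+\sup_y\frac{|\mathcal N(y)-y|}{(1+|y|)^{2/3}}.
\end{equation}
A level count differs from the corresponding $\alpha_M/2\pi$ by less than one. For a fixed reference point, Eq.~\eqref{eq:mom}, Fatou's lemma, and a sum over integer $y$ therefore bound all moments of $Z$ uniformly in $\beta$. The same holds when the reference point is the selected level. Indeed, an average over levels is the expectation of a sum over the levels in $[0,1]$. There are $O(Z)$ of these, and moving the reference point to one of them changes $Z$ by a bounded factor.

With $C$ denoting constants, we have $S\le CZ^3$ and $|\delta_\pm(y)|\le CZ^3(1+y)^{2/3}$. It follows that
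\begin{equation}
|V(w)|\le CZ^6\left[1+|\ln(w_+w_-)|\right],
\label{eq:Vbound}
\end{equation}
and that the range $y>Y\ge1$ contributes at most $CZ^6Y^{-1/3}$ to Eq.~\eqref{eq:V}. The conditional density of $w$ thus equals $1+\beta(V-\int_0^1V\,dw)$ up to an $L^1$ error $C\beta^2Z^{12}$. This follows from a Taylor expansion if $\beta Z^6$ is small, and directly from Eq.~\eqref{eq:Vbound} otherwise.

As $\beta\to0$, Sine$_\beta$ converges to the Poisson process \cite{Allez14}. By the uniform bounds above, $\langle V(w)\rangle$ converges in $L^1[0,1]$ to its Poissonian value. For the Poisson process, $\langle S\rangle=2$, and the $\delta_\pm$ have mean zero and are independent of $S$. Hence
\begin{equation}
\langle V(w)\rangle\to(1-2w)\ln\frac{w}{1-w}=\frac{1-r}{1+r}\ln r .
\end{equation}
The integral of this function over $w$ is $-1$, which proves Eq.~\eqref{eq:Pr}.

\textit{The spin chain}.---
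We consider an open chain of $L$ sites with seven states per site. A site is empty ($\sH$), holds the impurity ($\sI$), or holds a gas particle. A gas particle is resting ($\sB$), moving ($\sR$ or $\sL$), or a messenger ($\mR$ or $\mL$). Let $K_i$ be the sum of the operators $|\text{after}\rangle\langle\text{before}|$ for the moves in Table~\ref{tab:moves} that start with the messenger on site $i$. The Hamiltonian is
\begin{equation}
H=-\sum_{i=1}^L\left(K_i+K_i^\dagger\right)+\sum_{i=1}^Lh_i\,|\sI\rangle\langle\sI|_i ,
\label{eq:H}
\end{equation}
with the $h_i$ independent and uniform on $[-W,W]$. Each term acts on at most three adjacent sites. Apart from the boundaries, the first sum is translationally invariant, and it has no parameters.

\begin{table}
\centering
\begin{tabular}{c|c|c|l}
\hline\hline
 & before & after & effect\\ \hline
(a) & $\mR\,\sH$ & $\sH\,\mR$ & messenger steps right\\
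(b) & $\sH\,\mL$ & $\mL\,\sH$ & messenger steps left\\
(c) & $\mR\,\sR\,\sH$ & $\sH\,\mL\,\sR$ & particle steps right\\
(d) & $\mR\,\sR\,X$ & $\mL\,\sL\,X$ & particle turns around\\
(e) & $\sH\,\mR\,\sL$ & $\mL\,\sL\,\sH$ & particle steps left\\
(f) & $B\,\mR\,\sL$ & $B\,\sB\,\mR$ & particle comes to rest\\
(g) & $B\,\sB\,\mL$ & $B\,\mL\,\sR$ & particle starts moving\\
(h) & $|\,\mL$ & $|\,\mR$ & messenger turns around\\
(i) & $\mR\,\sI\,\sH$ & $\sH\,\mL\,\sI$ & impurity steps right\\
\hline\hline
\end{tabular}
\caption{The moves in Eq.~\eqref{eq:H}. The symbol $|$ marks the left end of the chain, $B$ stands for $\sB$ or $|$, and $X$ stands for $\sR$, $\sL$, or $\sI$.}
\label{tab:moves}
\end{table}

We work in the following sector, which has $N$ gas particles, one impurity, and $M=L-N-1$ empty sites. From left to right, a configuration consists of a gapless block of resting particles at the left end, one messenger, the moving particles, and the impurity. Empty sites may occur anywhere to the right of the block. The moves and their inverses preserve this form. We write $\nu=N/L$ for the density and $D$ for the dimension of the sector.

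Let $j=0,\ldots,M$ be the number of empty sites to the left of the impurity. If $m$ gas particles are not resting, they have $2^m$ internal states, and the $j$ empty sites are shared among $m+1$ gaps. The number of configurations with a given $j$ is therefore
\begin{equation}
T_j=\sum_{m=1}^N2^m\binom{j+m}{m}\ge2^N .
\label{eq:T}
\end{equation}

The moves arrange all $D=\sum_jT_j$ configurations along a single path. First, inspection of the sites next to the messenger shows that exactly one move applies to each configuration. It is one of (a), (c)--(f), (i) for $\mR$, and one of (b), (g), (h) for $\mL$. The only exception is $\sB^{N-1}\sH^M\mR\,\sI$. Likewise, each configuration results from exactly one move. This is one of (a), (f), (h) for $\mR$, and one of (b)--(e), (g), (i) for $\mL$. Here the only exception is $\sB^{N-1}\mL\,\sI\,\sH^M$. The configurations thus form one path and possibly some cycles.

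Second, there are no cycles. On a cycle the impurity cannot move, since it only steps right. The messenger cannot go around on its own, since it reverses from $\mR$ to $\mL$ only by acting on another particle. The other particles keep their order, so we can consider the rightmost one that is acted on. To return to its initial position and state, it must undergo move (f). The messenger then travels to the right and acts on the next particle or on the impurity, which is a contradiction.

We label the configurations along the path by $n=1,\ldots,D$. As $j$ never decreases, the path consists of consecutive segments of lengths $T_0,\ldots,T_M$. From now on, $h_j$ denotes the field on site $N+1+j$. The eigenvalue equation reads
\begin{equation}
-\psi_{n+1}-\psi_{n-1}+h_j\psi_n=E\psi_n
\label{eq:path}
\end{equation}
for $n$ in segment $j$, with $\psi_0=\psi_{D+1}=0$. Turning a reversible machine into a hopping problem is Feynman's idea \cite{Feynman86}, and translationally invariant versions are familiar from complexity theory \cite{Gottesman13}. Equation~\eqref{eq:path} is related to Schr\"odinger operators with sparse potentials \cite{Pearson78,Zlatos04}.

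\textit{Spectral statistics of the chain}.---
We can now state the main result.

\textit{Theorem. Let $L\to\infty$ with $N/\ln L\to\infty$ and $\nu\to0$. Let the energy $E$ tend to a point of $(-2,2)$, and choose the disorder strength such that}
\begin{equation}
\frac{3\nu\,(4-E^2)^2}{W^2}\to\beta\in(0,\infty).
\label{eq:beta}
\end{equation}
\textit{Unfold the levels $E_i$ of $H$ as $x_i=\rho\,(E_i-E)$, with $\rho=D/(\pi\sqrt{4-E^2})$. Then the numbers of levels in any finite collection of bounded intervals converge to those of} Sine$_\beta$\textit{, jointly in distribution and with all moments.}

In the middle of the spectrum, $\beta=48\nu/W^2$. The proof has four steps.

\textit{(1) Segment lengths.} Going from $j-1$ to $j$ multiplies the $m$th term of Eq.~\eqref{eq:T} by $1+m/j$. Each term is at least twice the preceding one, so the weighted mean of $m$ lies between $N-1$ and $N$. Thus
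\begin{equation}
1+\frac{N-1}{j}\le\frac{T_j}{T_{j-1}}\le1+\frac Nj .
\label{eq:growth}
\end{equation}
It follows that $T_{M-i}/T_M=e^{-\nu i}[1+o(1)]$ uniformly for bounded $\nu i$, and that $T_{M-i}/T_M\le e^{-\nu i/2}$ for all $i$ when $L$ is large. Summation gives, uniformly in $i$,
\begin{equation}
\frac{T_M}{D}=\nu[1+o(1)],\qquad\sum_{j\le M-i}\frac{T_j}{D}=e^{-\nu i}+o(1).
\label{eq:t}
\end{equation}

\textit{(2) Phase recursion.} Define $k,k_j\in(0,\pi)$ by $E=-2\cos k=h_j-2\cos k_j$. Since $W\to0$, all $k_j$ are within $O(W)$ of $k$. Consider the real solution of Eq.~\eqref{eq:path} with $\psi_0=0$ and $\psi_1=1$. On segment $j$ and the two adjoining sites, it is a sine wave with wave number $k_j$. If this wave has amplitude $R$ and phase $\phi/2$ at the midpoint of a bond, then
\begin{equation}
\begin{aligned}
\psi_{n+1}+\psi_n&=2R\sin(\phi/2)\cos(k_j/2),\\
\psi_{n+1}-\psi_n&=2R\cos(\phi/2)\sin(k_j/2).
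\end{aligned}
\label{eq:match}
\end{equation}
On the bond between segments $j-1$ and $j$, both waves describe the same two values of $\psi$. The ratio $\tan(\phi/2)/\tan(k_j/2)$ is therefore the same for both. The phase $\phi_j$ at the end of segment $j$ then obeys
\begin{gather}
\phi_j=\phi_{j-1}-2\Imag\ln\left(1-\gamma_je^{i\phi_{j-1}}\right)+2k_jT_j,
\label{eq:true}\\
\gamma_j=\frac{\sin[(k_j-k_{j-1})/2]}{\sin[(k_j+k_{j-1})/2]}
=\frac{h_{j-1}-h_j}{4-E^2}\,[1+O(W)],
\label{eq:gamma}
\end{gather}
with $\phi_0=k_0+2k_0T_0$. By Sturm's oscillation theorem, the number of levels up to $E$ is the integer part of $(\phi_M+k_M)/2\pi$.

\textit{(3) Random phases.} The segments are so long that the fine digits of $h_j$ make the phase $2k_jT_j$ uniform. To make this precise, we write, at the reference energy $E$,
\begin{equation}
k_j=\tilde k_j+\frac{\omega_j}{2T_j},\qquad\tilde k_j\in\frac{\pi}{T_j}\mathbb Z,\quad0\le\omega_j<2\pi .
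\end{equation}
The density of $k_j$ is proportional to $\sin k_j$ on an interval whose length is of order $W$. We replace it on each cell of width $\pi/T_j$ by its supremum over that cell. This raises the total mass by $O(1/WT_j)$, and we normalize again. The original joint law of the fields is at most
\begin{equation}
\prod_j\left[1+O\left(\frac{1}{WT_j}\right)\right]=1+O\left(\frac{L\,2^{-N}}{W}\right)=1+o(1)
\end{equation}
times the new one, where we used $N/\ln L\to\infty$ and Eq.~\eqref{eq:beta}. Limit laws and moment bounds thus carry over from the new law to the original. Under the new law, the $\omega_j$ are exactly uniform, and independent of each other and of all $\tilde k_j$.

At the energy $E+x/\rho$, with $x$ bounded, the last term of Eq.~\eqref{eq:true} equals
\begin{equation}
2\tilde k_jT_j+\omega_j+2\pi p_jx+O(1/D),\qquad p_j=\frac{T_j\sin k}{D\sin\tilde k_j}.
\end{equation}
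The first term is a multiple of $2\pi$ that does not depend on $x$, and we drop it. The coefficient $\gamma_j$ differs by $O(2^{-N})$ from the value $\tilde\gamma_j$ obtained by inserting $\tilde k_{j-1}$ and $\tilde k_j$ in Eq.~\eqref{eq:gamma}. With the same accuracy, the boundary phases $k_0$ and $k_M$ equal $\tilde k_0$ and $\tilde k_M$, which can be absorbed in $\omega_0$ and $\omega_M$.

Equation~\eqref{eq:true} is therefore Eq.~\eqref{eq:rec} with coefficients $\tilde\gamma_j$, up to an error of at most $\epsilon=C2^{-N}$ per step. By monotonicity, its solution lies between the solutions $\phi^\pm$ of Eq.~\eqref{eq:rec} with the additional drift $\pm\epsilon$. Equation~\eqref{eq:mom} gives
\begin{equation}
\langle|\phi_M^+(x)-\phi_M^-(x)|\rangle=2\epsilon(M+1)\to0 .
\end{equation}
Since $\phi_M^-(x)$ is uniform modulo $2\pi$, the errors change a given level count with a probability that tends to zero. Also, the number of levels in $(x,x']$ is at most $1+[\phi^+_M(x')-\phi^-_M(x)]/2\pi$. All its moments are thus bounded, again by Eq.~\eqref{eq:mom}.

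\textit{(4) Conditions of the lemma.} We have $p_j=(T_j/D)[1+O(W)]$. By Eq.~\eqref{eq:t}, $\max_jp_j\to0$ and $t_M\to1$, and the indices with $t_j>u$ are the last $\nu^{-1}[\ln(1/u)+o(1)]$ ones, uniformly in the fields. Equations~\eqref{eq:beta} and \eqref{eq:gamma} give $\tilde\gamma_j^2\le C\nu$ and
\begin{equation}
\langle\tilde\gamma_j^2\rangle=\frac{2W^2\,[1+o(1)]}{3(4-E^2)^2}=\frac{2\nu}{\beta}[1+o(1)].
\label{eq:var}
\end{equation}
Only adjacent $\tilde\gamma_j$ are correlated, so a sum of $O(1/\nu)$ of their squares has a variance $O(\nu)$. This establishes Eq.~\eqref{eq:cond}, and the lemma gives convergence in distribution. The moment bounds of step (3) turn this into convergence of all moments, which completes the proof.

The result has a simple interpretation. By Eq.~\eqref{eq:match}, each step of the impurity multiplies $R^2\sin k_j$ by $|1-\gamma_je^{i\phi_{j-1}}|^2/(1-\gamma_j^2)$. Averaged over the uniform phase, as in Ref.~\cite{Anderson80}, the logarithm of this factor is $-\ln(1-\gamma_j^2)$. The inverse localization length, defined as the growth rate of $\ln R^2$ per site, is thus $1/\xi=\langle\gamma_j^2\rangle$ to leading order. By Eq.~\eqref{eq:growth}, the entropy $\ln T_j$ of the gas increases by $\nu$ per site near $j=M$. Equation~\eqref{eq:var} becomes
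\begin{equation}
\beta=2\nu\xi .
\label{eq:xi}
\end{equation}

\textit{Disorder on all particles}.---
In Eq.~\eqref{eq:H}, the random fields act only on the impurity. This restriction can be removed in discrete time. We give the messenger an additional label $\pm$ and define a local unitary step $U_0$. It applies the available move if the label is $+$, and the available inverse move if the label is $-$. If there is none, it flips the label. Only move (i), between configurations $n$ and $n+1$ say, is partially reflecting:
\begin{equation}
\begin{aligned}
U_0|n,+\rangle&=\cos g\,|n+1,+\rangle+\sin g\,|n,-\rangle,\\
U_0|n+1,-\rangle&=\cos g\,|n,-\rangle-\sin g\,|n+1,+\rangle .
\end{aligned}
\label{eq:U}
\end{equation}
The Floquet operator is $U=e^{-iQ}U_0$. Here $Q$ is the sum of the field term of Eq.~\eqref{eq:H}, with $W=\pi$, and any real diagonal operator that is independent of the $h_i$. The latter may contain random fields and interactions of any strength for all species.

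Let $U\psi=e^{-iE}\psi$ and $\chi=U_0\psi$, so that $\psi=e^{i(E-Q)}\chi$. Define
\begin{equation}
\zeta_n=\frac{\psi_{n,+}}{\chi_{n,-}},\qquad\zeta_n'=\frac{\chi_{n+1,+}}{\psi_{n+1,-}} .
\end{equation}
Then $\zeta_n=e^{i(2E-Q_{n,+}-Q_{n,-})}\zeta'_{n-1}$, and the boundary conditions are $\zeta_0'=\zeta_D=1$. Inside a segment, $\zeta_n'=\zeta_n$. Between segments, Eq.~\eqref{eq:U} gives $\zeta_n'=(\zeta_n-\sin g)/(1-\zeta_n\sin g)$. With $E=E_0+\pi x/D$, the phase of $\zeta$ therefore obeys Eq.~\eqref{eq:rec} without error terms, with $p_j=T_j/D$ and $\gamma_j=\sin g$ for $j\ge1$. The phases $\omega_j$ contain the terms $-2T_jh_j$, so they are independent and uniform modulo $2\pi$. Equations~\eqref{eq:mom} and \eqref{eq:t} and the lemma now apply. The conclusion of the theorem thus holds at every quasienergy $E_0$, provided that $N\to\infty$, $\nu\to0$, and $2\nu/\sin^2g\to\beta$.

\textit{Higher order ratios and longer ranges}.---
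The comparison in Ref.~\cite{Buijsman19} reached qualitative agreement for the spacing ratios $r^{(n)}$ up to order $n=3$, and was inconclusive on longer ranges. For the present chain there is no such limitation. Since the moments of the level counts converge, so do all correlation functions, in the sense of measures. In particular, the number variance $\Sigma^2(\ell)$ converges for every $\ell$ to that of Sine$_\beta$, which is at most $C_\beta\ln(2+\ell)$ \cite{Najnudel19}.

To treat spacing statistics, take an energy window $I$ around $E$ with $|I|\to0$ and $\rho|I|\to\infty$. Let $f_i$ be a bounded continuous function of a fixed number of consecutive unfolded spacings starting at level $i$, and let $f_\beta$ be its mean for Sine$_\beta$. We divide $I$ into blocks of $\ell$ mean spacings. The theorem holds along every sequence of energies in $I$, and therefore uniformly over the blocks. The triangle inequality and the moment bounds give
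\begin{multline}
\limsup_{L\to\infty}\Big\langle\Big|\frac{1}{\rho|I|}\sum_{E_i\in I}f_i-f_\beta\Big|\Big\rangle\\
\le\Big\langle\Big|\frac1\ell\sum_{0<x_i\le\ell}f_i-f_\beta\Big|\Big\rangle_{\mathrm{Sine}_\beta}.
\end{multline}
The Sine$_\beta$ process has a trivial tail \cite{Assiotis26} and is therefore ergodic, so the right-hand side vanishes as $\ell\to\infty$. Hence the distributions of the level spacing and of $r^{(n)}$, for every $n$, converge to those of the Gaussian $\beta$ ensemble. They do so in probability for a single disorder realization, without averaging. At small $\beta$, the limiting distribution of $r$ is given by Eq.~\eqref{eq:Pr}.

\textit{Discussion and conclusions}.---
We have shown that the continuous family of level statistics proposed in Ref.~\cite{Buijsman19} is realized exactly by a local many-body Hamiltonian with homogeneous disorder. Increasing $W^2/\nu$ takes the chain through all values of $\beta$, including the three Wigner-Dyson values, towards the Poissonian limit. The density may tend to zero arbitrarily slowly. By a diagonal argument, one may therefore also let $L\to\infty$ first, at fixed $\nu$ and $W$, where $D\ge2^{\nu L}$ is exponentially large. The remaining deviation of any of the above statistics from the ensemble then vanishes as $\nu\to0$ at fixed $\beta$.

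The exact solution relies on kinetic constraints that reduce the sector to a path. Without disorder, the spectrum is locally equidistant, so the chain does not start from a generic thermal phase. We have not shown that the result survives additional off-diagonal terms. It is therefore compatible with the long-range deviations found for the XXZ chain \cite{Sierant20,Rao21}.

Equation~\eqref{eq:xi} expresses the Dyson index through the competition between the growth of the number of states and the decay of the wave function. The same competition governs the avalanche theory of the MBL transition \cite{DeRoeck17}. Whether it also sets the fitted values of $\beta$ in generic chains is an open question, which could be tested by measuring the two quantities separately.

\end{document}
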